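\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{proposition*}{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\law}{law}

\begin{document}

\title[A bounded tower for non-commuting pairs]{A tower of bounded height in Schur's theorem for non-commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $k$-colouring of a finite group $G$ has at least $c_k|G|^2$ monochromatic quadruples $(x,y,xy,yx)$, where $c_k^{-1}$ is at most a five-fold exponential in $O(k)$. The previous bound was of wowzer type. We also obtain a triple exponential bound for counting corners in an arbitrary finite group.
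\end{abstract}

\maketitle

\section{Introduction}

Schur's theorem \cite{sch} finds a monochromatic triple $(x,y,x+y)$ in any finite colouring of the natural numbers. In a non-Abelian group there are two products to ask for, and Sanders showed that both can be had for a positive proportion of all pairs.

\begin{theorem}[{\cite[Theorem 1.2]{san19}}]\label{thm.old}
For every $k$ there is $c_k>0$ with the following property. Whenever a finite group $G$ is covered by $k$ sets, one of them contains $x$, $y$, $xy$ and $yx$ for at least $c_k|G|^2$ pairs $(x,y)$.
\end{theorem}

The proof iterates the triangle removal lemma about $k$ times, so even with Fox's bound for that lemma \cite{fox} the resulting $c_k^{-1}$ is of wowzer type. Sanders suggests that a non-Abelian version of Shkredov's work on corners might reduce this to a tower, whose height would still grow with $k$. Our main result, proved in \S\S\ref{sec.main}--\ref{sec.corners}, is that a tower of height five is enough. We write $\exp^{(n)}$ for the $n$-fold iterate of the exponential function; all implied constants are absolute.

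\begin{theorem}\label{thm.main}
Suppose that a finite group $G$ is covered by sets $A_1,\dots,A_k$. Then for some $j$ there are at least
\[
\frac{|G|^2}{\exp^{(5)}(O(k))}
\]
pairs $(x,y)\in G^2$ with $x,y,xy,yx\in A_j$.
\end{theorem}

We have no reason to think that five is the right height.

Whether any of these pairs must have $xy\neq yx$ depends on the \textbf{commuting probability} $c(G)$, the proportion of pairs in $G^2$ that commute. When $c(G)\geq\epsilon$, \cite[Proposition 1.3]{san19} supplies a cover by $\exp((2+o(1))\epsilon^{-1}\log\epsilon^{-1})$ sets in which every monochromatic quadruple comes from a commuting pair. In \S\ref{sec.cover} we show that polynomially many sets will do.

\begin{proposition}\label{prop.cover}
A finite group $G$ with $c(G)\geq\epsilon>0$ can be covered by at most $18\epsilon^{-4}$ sets, none of which contains $x,y,xy,yx$ with $xy\neq yx$.
\end{proposition}

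For non-Abelian $G$ the \textbf{non-commuting Schur number} $k(G)$ is the largest $k$ such that every cover of $G$ by at most $k$ sets has a member containing some $x,y,xy,yx$ with $xy\neq yx$. It is shown in \cite{san19} that $c(G)\to0$ if and only if $k(G)\to\infty$, and the two results above improve the rate in both directions.

\begin{corollary}\label{cor.k}
Every finite non-Abelian group $G$ has
\[
\left(\frac{k(G)}{18}\right)^{1/4}\leq\frac{1}{c(G)}\leq\exp^{(5)}(O(k(G))).
\]
\end{corollary}
\begin{proof}
The first inequality is Proposition \ref{prop.cover} with $\epsilon=c(G)$. For the second, take a cover by at most $k(G)+1$ sets in which every monochromatic quadruple comes from a commuting pair. All the pairs that Theorem \ref{thm.main} finds for this cover are counted by $c(G)|G|^2$.
\end{proof}

We finish the introduction with the work closest to ours; the sources of particular arguments are given where they are used. The pattern $(x,y,xy,yx)$ was first studied by Bergelson and McCutcheon \cite{bermcc}, in infinite amenable groups. Bergelson and Tao \cite{bertao} proved a density theorem for it in quasirandom groups, and Austin \cite{aus15} gave polynomial bounds in that setting. More recently Bowen \cite{bow} found a colouring proof for amenable groups which extends to patterns in more variables. He notes that it can be adapted to finite groups, but does not record a bound. As far as we know, the bound in Theorem \ref{thm.old} has not previously been improved for general finite groups.

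\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

A \textbf{corner with difference} $y$ is a triple $(p,q),(yp,q),(p,qy)$ in $G^2$. For any $s\in G$ the map $(p,q)\mapsto psq$ sends it to a triple $x,yx,xy$. As in \cite{san19}, we use one such map for each of several colours, so that a single corner serves all of these colours at once. It then remains to give $y$ one of them.

The loss in \cite{san19} arises because the set of available $y$ may be very sparse, and its density determines the density of the next colour to be considered. We shall see that this set has \emph{polynomial} density relative to a suitable measure. We then consider the next colour relative to that measure, and the sparsity of the measure itself has no effect on later densities. Following colour classes on their own Bohr sets is familiar from Abelian problems, for example \cite{cwasch,chapre}. Our first task is to find a substitute for Bohr sets.

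From now on $G$ is a finite group, and a \textbf{measure} is a probability measure, identified with its mass function. We write $d(P,P'):=\frac12\sum_x|P(x)-P'(x)|$ for the total variation distance. It is convex in each argument, subadditive over product measures, and bounds $|\E_Pf-\E_{P'}f|$ when $f$ takes values in $[0,1]$.

A \textbf{length function} is a map $N:G\to[0,\infty)$ with $N(1_G)=0$, $N(x^{-1})=N(x)$ and $N(xy)\leq N(x)+N(y)$. For $C\geq1$ we say that it has \textbf{complexity at most} $C$ if
\[
|\{x\in G:N(x)\leq r\}|\geq\exp(-Cr^{-2})|G|\text{ for all }r\in(0,1].
\]
Translations are isometries of $\ell^2(G)$, so each measure $P$ on $G$ gives two length functions,
\[
L_P(t):=\Big(\sum_x\big(\sqrt{P(tx)}-\sqrt{P(x)}\big)^2\Big)^{1/2},\quad
R_P(t):=\Big(\sum_x\big(\sqrt{P(xt)}-\sqrt{P(x)}\big)^2\Big)^{1/2}.
\]
If $p\sim P$ and $t\in G$, then the Cauchy--Schwarz inequality gives
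\begin{equation}\label{eqn.shift}
d(\law(tp),P)\leq L_P(t)\quad\text{and}\quad d(\law(pt),P)\leq R_P(t).
\end{equation}
We call $P$ \textbf{$C$-smooth} if $P(x)\leq e^C/|G|$ for all $x$, and both $L_P$ and $R_P$ have complexity at most $C$. The uniform measure is $1$-smooth. Translating $P$ on either side changes $L_P$ and $R_P$ by at most an inner automorphism of $G$, and inverting $P$ exchanges them. Hence translates and inverses of $C$-smooth measures are $C$-smooth.

Smooth measures can be made with exponential weights, much like the smoothed Bohr neighbourhoods in \cite{gre}.

\begin{lemma}\label{lem.smooth}
Suppose that $N_1,\dots,N_m$ are length functions of complexity at most $C$, and $\eta\in(0,1]$. Then there is a $2^{12}m^9C^3\eta^{-6}$-smooth measure $\mu$ with $\E_\mu(N_1+\dots+N_m)\leq\eta$.
\end{lemma}
\begin{proof}
Put $N:=N_1+\dots+N_m$ and $C_0:=4m^3C$. Given $r\in(0,1]$, let $B_i:=\{x:N_i(x)\leq r/2m\}$. By averaging there are $g_1,\dots,g_m\in G$ such that $\bigcap_iB_ig_i$ has density at least $\exp(-C_0r^{-2})$. Any $x,x'$ in this intersection have $N(x'x^{-1})\leq r$, so $N$ has complexity at most $C_0$.

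Let $\lambda:=8C_0\eta^{-3}$ and
\[
\mu(x):=\frac{e^{-\lambda N(x)}}{W|G|},\quad\text{where }W:=\frac{1}{|G|}\sum_xe^{-\lambda N(x)}.
\]
The terms with $N(x)\leq\eta/2$ show that $W\geq\exp(-\lambda\eta/2-4C_0\eta^{-2})=e^{-\lambda\eta}$. In particular $\mu\leq e^{\lambda\eta}/|G|$. The entropy of $\mu$ is $\lambda\E_\mu N+\log W+\log|G|$, and it cannot exceed $\log|G|$, so $\E_\mu N\leq\eta$.

Since $|N(tx)-N(x)|\leq N(t)$, we have
\[
\big|\sqrt{\mu(tx)}-\sqrt{\mu(x)}\big|\leq\tfrac12\lambda N(t)\max\big\{\sqrt{\mu(tx)},\sqrt{\mu(x)}\big\}.
\]
Squaring and summing gives $L_\mu\leq\lambda N$, and likewise $R_\mu\leq\lambda N$. Both therefore have complexity at most $\lambda^2C_0=2^{12}m^9C^3\eta^{-6}$, and this number is also at least $\lambda\eta$.
\end{proof}

We can now state the result about corners that we need. It is proved in \S\ref{sec.corners}.

\begin{proposition}\label{prop.corners}
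Suppose that $C\geq2$, that $P$ and $Q$ are $C$-smooth, and that $\cA\subset G^2$ has $(P\times Q)(\cA)\geq\alpha>0$. Then there are a number $C'\geq C$, a $C'$-smooth measure $\nu$ and a set $Z\subset G$ with
\[
\log C'\leq\exp(O(\alpha^{-17}))\log C\quad\text{and}\quad\nu(Z)\geq\tfrac14(\alpha/10)^4,
\]
such that for every $y\in Z$ the set $\cA$ contains at least $e^{-C'}|G|^2$ corners with difference $y$.
\end{proposition}

Take $P$ and $Q$ uniform and $C=2$. Since $|Z|\geq e^{-C'}\nu(Z)|G|$, we get the following.

\begin{theorem}\label{thm.corners}
If $\cA\subset G^2$ has size at least $\alpha|G|^2$, where $\alpha>0$, then there are at least $|G|^3/\exp^{(3)}(O(\alpha^{-17}))$ triples $(p,q,y)$ with $(p,q),(yp,q),(p,qy)\in\cA$.
\end{theorem}

The removal lemma proof of Solymosi \cite{sol} gives a tower of height $O(\log 2\alpha^{-1})$ here, and the possibility of bounded height is raised in \cite[\S2]{san19}. For Abelian groups much stronger bounds on corner-free sets are known, by work of Shkredov \cite{shk} and of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{jllos}. An argument of Fox recorded in \cite{jllos} transfers these to all finite groups. However, it confines $y$ to an Abelian subgroup, and so does not produce a positive proportion of all corners.

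Inserting Theorem \ref{thm.corners} into the iteration of \cite{san19} would give a tower of height $O(k)$. To do better we use the lower bound on $\nu(Z)$, and in particular the fact that it does not depend on $C$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $\beta_0:=1$ and $\beta_{r+1}:=\beta_r^5/(10^6k)$. Then $\log\beta_r^{-1}\leq5^r\log(10^6k)$, so
\begin{equation}\label{eqn.beta}
\beta_{k+1}^{-1}\leq\exp^{(2)}(O(k)).
\end{equation}
At stage $r$ we shall have a set $I\subset\{1,\dots,k\}$ of size $r$, a number $C_r\geq2$, and $C_r$-smooth measures $(\nu_i)_{i\in I}$ with
\[
\prod_{i\in I}\nu_i(A_i)\geq\beta_r.
\]
We start with $I=\emptyset$ and $C_0=2$.

At stage $r$, Lemma \ref{lem.smooth} provides a $(kC_r/\beta_r)^{O(1)}$-smooth measure $\mu$ with
\[
\E_\mu\sum_{i\in I}(L_{\nu_i}+R_{\nu_i})\leq\beta_r/2.
\]
(If $I$ is empty, let $\mu$ be uniform.) Choose $p,q\sim\mu$ and $s_i\sim\nu_i$ for $i\in I$, all independently. Conditional on $p$ and $q$, the law of $(ps_iq)_{i\in I}$ is within $\sum_i(L_{\nu_i}(p)+R_{\nu_i}(q))$ of $\prod_i\nu_i$, by (\ref{eqn.shift}). Hence with probability at least $\beta_r/2$ we have $ps_iq\in A_i$ for all $i\in I$. We can therefore fix the $s_i$ so that
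\[
\cA:=\{(p,q)\in G^2:ps_iq\in A_i\text{ for all }i\in I\}
\]
has $(\mu\times\mu)(\cA)\geq\beta_r/2$.

Apply Proposition \ref{prop.corners} with $P=Q=\mu$ and $\alpha=\beta_r/2$. It gives $\nu$, $Z$ and a number $C'$, which we call $C_{r+1}$ and may take to be at least $C_r$, with
\begin{equation}\label{eqn.C}
\log C_{r+1}\leq\exp(O(\beta_{k+1}^{-17}))\log C_r.
\end{equation}
The sets $A_1,\dots,A_k$ cover $Z$, so there is some $j$ with
\[
\nu(Z\cap A_j)\geq\frac{(\beta_r/20)^4}{4k}\geq\frac{\beta_r^4}{10^6k}.
\]
If $j\notin I$, then we add $j$ to $I$, put $\nu_j:=\nu$, and pass to stage $r+1$. This cannot happen when $r=k$, so at some stage $r\leq k$ we have $j\in I$.

At that stage $|Z\cap A_j|\geq e^{-C_{r+1}}\beta_{k+1}|G|$, because $\nu$ is $C_{r+1}$-smooth. For each $y\in Z\cap A_j$ there are at least $e^{-C_{r+1}}|G|^2$ pairs $(p,q)$ with $(p,q),(yp,q),(p,qy)\in\cA$. For each such pair, $x:=ps_jq$ has $x,yx,xy\in A_j$, and each $x$ arises from at most $|G|$ pairs. We have thus found at least $e^{-2C_{r+1}}\beta_{k+1}|G|^2$ pairs $(x,y)$ with $x,y,xy,yx\in A_j$. Finally, (\ref{eqn.beta}) and (\ref{eqn.C}) give $C_{r+1}\leq\exp^{(4)}(O(k))$.
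\end{proof}

\section{Proof of Proposition \ref{prop.corners}}\label{sec.corners}

Polynomial counts of corners with difference in a subspace or Bohr set were obtained for Abelian groups by Mandache \cite{man} and Berger \cite{ber}, and an analogue for quasirandom groups by Austin \cite[Theorem C]{aus16}. Our final count follows the same pattern as theirs, and amounts to a crude form of an inequality of Chu \cite{chu}. Mandache and Berger regularise on the whole group, which costs a tower. We instead move to a single piece of $G^2$ at each step, as Shkredov does \cite{shk}.

In place of Fourier analysis we use the random sampling method of Croot and Sisask \cite{crosis}, which plays a similar role in the non-Abelian Roth theorem of \cite{san17}. We need it in the following form. Write $[K]:=\{1,\dots,K\}$.

\begin{lemma}\label{lem.ap}
Suppose that $P$ is a measure, $\mu$ is a $C$-smooth measure, and $a,f:G\to[K]$. For $x\in G$ let $\rho_x$ be the law of $(a(gx),f(g))$ when $g\sim\mu$. Then there is a length function $N$ of complexity at most $18(C+\log K)$ such that
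\[
\E_{p\sim P}\,d(\rho_{tp},\rho_p)\leq\frac K2\big(N(t)+L_P(t)+2\E_\mu L_P\big)\text{ for all }t\in G.
\]
\end{lemma}
\begin{proof}
We work in the Hilbert space $\ell^2(G;\R^{K\times K})$, on which the maps $\tau_tF(x):=F(tx)$ are isometries. Let $(e_{i,j})$ be the standard basis of $\R^{K\times K}$ and put
\[
F_g(x):=\sqrt{P(gx)}\,e_{a(gx),f(g)},\qquad u:=\E_{g\sim\mu}F_g,\qquad N(t):=\|\tau_tu-u\|.
\]
Each $F_g$ is a unit vector, and $N$ is a length function.

Given $r\in(0,1]$, let $m:=\lceil16r^{-2}\rceil\leq17r^{-2}$. Call $(g_1,\dots,g_m)\in G^m$ good if $\|m^{-1}\sum_lF_{g_l}-u\|\leq r/2$. Under $\mu^m$ the square of this norm has mean at most $1/m$, so the good tuples have $\mu^m$-measure at least $3/4$. They therefore have density at least $\frac34e^{-mC}$ in $G^m$. By the pigeonhole principle there is a set $\mathcal G$ of good tuples, of density at least $\kappa:=\frac34e^{-mC}K^{-m}$, on which $(f(g_1),\dots,f(g_m))$ is constant.

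Averaging over the orbits of the action $(g_l)_l\mapsto(g_lt)_l$, we find $(g_l)_l\in\mathcal G$ such that $(g_lt)_l\in\mathcal G$ for at least $\kappa|G|$ elements $t$. For these $t$ we have $f(g_lt)=f(g_l)$, and so $F_{g_lt}=\tau_tF_{g_l}$. Thus $w:=m^{-1}\sum_lF_{g_l}$ and $\tau_tw$ are both within $r/2$ of $u$, whence $N(t)\leq r$. This gives the bound on the complexity.

Now regard $\rho_x$ as an element of $\R^{K\times K}$, of Euclidean norm at most $1$, and put $v(x):=\sqrt{P(x)}\rho_x$. By the triangle inequality $\|u-v\|\leq\E_\mu L_P$, so $\|\tau_tv-v\|\leq N(t)+2\E_\mu L_P$. The identity
\[
\sqrt{P(x)}(\rho_{tx}-\rho_x)=(\tau_tv-v)(x)+\big(\sqrt{P(x)}-\sqrt{P(tx)}\big)\rho_{tx}
\]
then shows that
\[
\big(\E_{p\sim P}\|\rho_{tp}-\rho_p\|_2^2\big)^{1/2}\leq N(t)+2\E_\mu L_P+L_P(t).
\]
The lemma follows, since $d(\rho_{tp},\rho_p)\leq\frac K2\|\rho_{tp}-\rho_p\|_2$.
\end{proof}

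We write $H$ for Shannon entropy, with natural logarithms, and use two standard facts about it (see \cite{covtho}). First, if $\pi_\omega$ is a random measure with mean $\bar\pi$, then $H(\bar\pi)-\E H(\pi_\omega)$ is the mean relative entropy of $\pi_\omega$ with respect to $\bar\pi$. Pinsker's inequality therefore gives
\begin{equation}\label{eqn.pinsker}
\E H(\pi_\omega)\leq H(\bar\pi)-2\big(\E\,d(\pi_\omega,\bar\pi)\big)^2.
\end{equation}
Secondly, if $\pi,\pi'$ are measures on $[K]$ with $d(\pi,\pi')\leq\xi$, then Fano's inequality applied to an optimal coupling gives
\begin{equation}\label{eqn.fano}
|H(\pi)-H(\pi')|\leq\xi\log K+2\sqrt\xi.
\end{equation}

Fix $\cA$ and $\alpha\in(0,1]$ for the rest of the section, and put
\[
\gamma:=\alpha/10\quad\text{and}\quad\epsilon:=\gamma^4/2,
\]
so that $\epsilon<10^{-4}$ and $2\alpha^{-1}\leq\epsilon^{-1}$. A \textbf{$(C,K)$-state} is a tuple $S=(P,Q,a,b)$ in which $P$ and $Q$ are $C$-smooth and $a,b:G\to[K]$. Its density and error are
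\[
\delta(S):=(P\times Q)(\cA)\quad\text{and}\quad
\err(S):=\min_{\Phi:[K]^2\to\R}\E_{p\sim P,q\sim Q}\big(1_\cA(p,q)-\Phi(a(p),b(q))\big)^2.
\]
Writing $a_*P$ for the law of $a(p)$ when $p\sim P$, we measure progress by
\[
\Psi(S):=\frac2\alpha\delta(S)-\err(S)-\frac{\epsilon^2}{4}\big(H(a_*P)+H(b_*Q)\big).
\]
The error term drives a weak regularity argument in the manner of Frieze and Kannan \cite{frikan}. The entropy term rewards passing to a measure on which $a$ or $b$ is more predictable, by an amount that does not depend on $K$.

\begin{lemma}\label{lem.step}
Suppose that $S=(P,Q,a,b)$ is a $(C,K)$-state with $\delta(S)\geq\alpha/2$. Then for some $D$ with $C\leq D\leq(CK/\epsilon)^{O(1)}$ at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a $(D,2K)$-state $S'$ with $\Psi(S')\geq\Psi(S)+\epsilon^4/8$.
\item[(ii)] There is a $D$-smooth measure $\mu$ such that, for independent $p\sim P$, $q\sim Q$ and $g,h\sim\mu$,
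\[
\P\big((hp,qg^{-1}),\,(gp,qg^{-1}),\,(hp,qh^{-1})\in\cA\big)\geq\epsilon.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta:=\epsilon^6/K$, $\pi:=a_*P$ and $\pi':=b_*Q$. By (\ref{eqn.fano}), measures on $[K]$ within $2\eta$ of each other have entropies within $3\epsilon^3$ of each other. Let $\Phi(i,j)\in[0,1]$ be the conditional probability of $\cA$ under $P\times Q$ given $a(p)=i$ and $b(q)=j$, or $0$ if that event is null. This $\Phi$ attains the minimum defining $\err(S)$.

By Lemma \ref{lem.smooth} there is a smooth measure $\mu$ with
\begin{equation}\label{eqn.mu}
\E_\mu(L_P+R_Q)\leq\eta.
\end{equation}
Throughout, $p,q,g,h$ are distributed as in (ii). For fixed $p$ and $q$ let $\rho_{p,q}$ be the law of $(a(gp),b(qg^{-1}))$. For each $q$, apply Lemma \ref{lem.ap} with $f(g):=b(qg^{-1})$ to get a length function $N_q$. Then apply Lemma \ref{lem.smooth} to get a smooth measure $\mu_q$ with $\E_{\mu_q}(N_q+L_P)\leq\eta$. It follows that
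\begin{equation}\label{eqn.ap}
\E_{t\sim\mu_q}\E_p\,d(\rho_{tp,q},\rho_{p,q})\leq\tfrac32K\eta\leq\epsilon\text{ for all }q.
\end{equation}
The bounds in those lemmas show that $\mu$ and all the $\mu_q$ are $D$-smooth for some $D$ as in the statement. The same is then true of their translates and inverses. We assume that (i) fails for this $D$, and prove (ii) in four steps.

\emph{Step 1: localising does not change the laws of $a$ and $b$.} Suppose that $P_\omega$ is a random $D$-smooth measure whose mean $\bar P$ is within $2\eta$ of $P$. We claim that
\begin{equation}\label{eqn.local}
\E\,d(a_*P_\omega,\pi)\leq\epsilon.
\end{equation}
Put $S_\omega:=(P_\omega,Q,a,b)$. Then $\E\delta(S_\omega)\geq\delta(S)-2\eta$. Using $\Phi$ as a competitor in each minimum, we also have $\E\err(S_\omega)\leq\err(S)+2\eta$. If (\ref{eqn.local}) fails then (\ref{eqn.pinsker}) gives
\[
\E H(a_*P_\omega)\leq H(a_*\bar P)-2(\epsilon-2\eta)^2\leq H(\pi)+3\epsilon^3-2(\epsilon-2\eta)^2\leq H(\pi)-\epsilon^2.
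\]
Hence $\E\Psi(S_\omega)\geq\Psi(S)-4\epsilon^5+\epsilon^4/4\geq\Psi(S)+\epsilon^4/8$, and some $S_\omega$ satisfies (i). This proves the claim. The same argument applies with $Q$, $b$ and $\pi'$ in place of $P$, $a$ and $\pi$.

\emph{Step 2: $a$ and $b$ are nearly independent along diagonals.} For fixed $p,q,g$ let $P_{p,q,g}$ be the law of $gtp$ when $t\sim\mu_q$. For fixed $q$ let $Q_q$ be the law of $qg^{-1}$ when $g\sim\mu$. These measures are $D$-smooth. By (\ref{eqn.shift}), the mean of $P_{p,q,g}$ is within $\E L_P(gt)\leq2\eta$ of $P$, and the mean of $Q_q$ is within $\eta$ of $Q$. Step 1 therefore gives
\begin{equation}\label{eqn.two}
\E_{p,q,g}\,d(a_*P_{p,q,g},\pi)\leq\epsilon\quad\text{and}\quad\E_q\,d(b_*Q_q,\pi')\leq\epsilon.
\end{equation}
For fixed $p$ and $q$, the measure $\sigma_{p,q}:=\E_{t\sim\mu_q}\rho_{tp,q}$ is the law of $(a(gtp),b(qg^{-1}))$. Conditional on $g$, the second coordinate is fixed and the first has law $a_*P_{p,q,g}$. Hence
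\[
d(\sigma_{p,q},\pi\times b_*Q_q)\leq\E_g\,d(a_*P_{p,q,g},\pi).
\]
Together with (\ref{eqn.ap}), (\ref{eqn.two}) and the triangle inequality, this yields
\begin{equation}\label{eqn.indep}
\E_{p,q}\,d(\rho_{p,q},\pi\times\pi')\leq3\epsilon.
\end{equation}

\emph{Step 3: one point of the corner can be replaced by $\Phi$.} Put
\[
V_{p,q}(g):=1_\cA(gp,qg^{-1})\quad\text{and}\quad F(x,z):=1_\cA(x,z)-\Phi(a(x),b(z)),
\]
and let
\[
\Delta_{p,q}:=\E_{g,h}F(hp,qg^{-1})V_{p,q}(h)V_{p,q}(g).
\]
We claim that
\begin{equation}\label{eqn.Delta}
\E_{p,q}|\Delta_{p,q}|\leq\epsilon.
\end{equation}
For fixed $p$ and $q$, let $P_p$ be the law of $hp$, and define
\[
a'(x):=\big(a(x),V_{p,q}(xp^{-1})\big)\quad\text{and}\quad b'(z):=\big(b(z),V_{p,q}(z^{-1}q)\big).
\]
After relabelling the values of $a'$ and $b'$, the tuple $S_{p,q}:=(P_p,Q_q,a',b')$ is a $(D,2K)$-state. The quantity $\Phi(a(hp),b(qg^{-1}))+\Delta_{p,q}V_{p,q}(h)V_{p,q}(g)$ is a function of $a'(hp)$ and $b'(qg^{-1})$, so
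\begin{align*}
\err(S_{p,q})&\leq\E_{g,h}\big(F(hp,qg^{-1})-\Delta_{p,q}V_{p,q}(h)V_{p,q}(g)\big)^2\\
&\leq\E_{g,h}F(hp,qg^{-1})^2-\Delta_{p,q}^2.
\end{align*}
When all four variables are random, the law of $(hp,qg^{-1})$ is within $\eta$ of $P\times Q$, by (\ref{eqn.shift}) and (\ref{eqn.mu}). Thus
\[
\E\delta(S_{p,q})\geq\delta(S)-\eta\quad\text{and}\quad\E\err(S_{p,q})\leq\err(S)+\eta-\E\Delta_{p,q}^2.
\]
Also $H(a'_*P_p)\leq H(a_*P_p)+\log2$, so concavity of entropy gives $\E H(a'_*P_p)\leq H(\pi)+3\epsilon^3+\log2$. The corresponding bound holds for $b'$. If (\ref{eqn.Delta}) fails then $\E\Delta_{p,q}^2>\epsilon^2$, and
\[
\E\Psi(S_{p,q})\geq\Psi(S)-2\epsilon^5+\epsilon^2-\frac{\epsilon^2}{4}(2\log2+6\epsilon^3)\geq\Psi(S)+\frac{\epsilon^4}{8}.
\]
Then some $S_{p,q}$ satisfies (i), and this proves the claim.

\emph{Step 4: the count.} For fixed $p$ and $q$ put
\[
m_{p,q}(i,j):=\P_g\big(V_{p,q}(g)=1,\ a(gp)=i,\ b(qg^{-1})=j\big)\leq\rho_{p,q}(i,j),
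\]
and write $m'_{p,q}(i):=\sum_jm_{p,q}(i,j)$ and $m''_{p,q}(j):=\sum_im_{p,q}(i,j)$. The probability in (ii) is $\E\,1_\cA(hp,qg^{-1})V_{p,q}(h)V_{p,q}(g)$. Since $g$ and $h$ are independent, it equals
\begin{equation}\label{eqn.count}
\E_{p,q}\sum_{i,j}\Phi(i,j)m'_{p,q}(i)m''_{p,q}(j)+\E_{p,q}\Delta_{p,q}.
\end{equation}
Let $\Gamma_{p,q}$ be the set of $(i,j)$ such that
\[
\Phi(i,j)\geq\gamma,\qquad m'_{p,q}(i)\geq\gamma\pi(i)\qquad\text{and}\qquad m''_{p,q}(j)\geq\gamma\pi'(j).
\]
The law of $(gp,qg^{-1})$ is within $\eta$ of $P\times Q$, again by (\ref{eqn.shift}) and (\ref{eqn.mu}). So the total mass of $m_{p,q}$ has mean at least $\delta(S)-\eta\geq5\gamma-\eta$. For the same reason, and by the definition of $\Phi$, the mass of the pairs failing the first condition has mean at most $\gamma+\eta$. The pairs failing the second condition have mass at most $\sum_i\gamma\pi(i)=\gamma$, and the same holds for the third. Hence $\E\,m_{p,q}(\Gamma_{p,q})\geq2\gamma-2\eta$. Using $m_{p,q}\leq\rho_{p,q}$ and (\ref{eqn.indep}), we deduce that
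\[
\E_{p,q}(\pi\times\pi')(\Gamma_{p,q})\geq2\gamma-2\eta-3\epsilon\geq\gamma.
\]
The terms of the sum in (\ref{eqn.count}) are non-negative, and those indexed by $\Gamma_{p,q}$ are at least $\gamma^3\pi(i)\pi'(j)$. By (\ref{eqn.Delta}), the whole of (\ref{eqn.count}) is therefore at least $\gamma^4-\epsilon=\epsilon$, which is (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.corners}]
Start with the $(C,1)$-state formed from $P$, $Q$ and constant functions. It has $\Psi\geq2-1=1$. Any state with $\Psi\geq1$ has density at least $\alpha/2$, so we may apply Lemma \ref{lem.step} repeatedly for as long as it returns (i). Every state has $\Psi\leq2/\alpha$, so we reach (ii) after at most
\[
T:=\lceil16\alpha^{-1}\epsilon^{-4}\rceil=O(\alpha^{-17})
\]
applications. Throughout we have $K\leq2^T$ and $\epsilon^{-1}\leq T$. Each application therefore replaces the logarithm $\ell$ of the smoothness parameter by at most $O(\ell+T)$. We end with measures $P^*,Q^*,\mu$ that satisfy (ii) and are $D$-smooth, where $D\geq C$ and $\log D\leq\exp(O(T))\log C$.

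For $g,h\in G$ let $w(g,h)$ be the probability, for independent $p\sim P^*$ and $q\sim Q^*$, that the three points in (ii) lie in $\cA$. These points form a corner with difference $y:=gh^{-1}$, since
\[
(y\cdot hp,\,qg^{-1})=(gp,qg^{-1})\quad\text{and}\quad(hp,\,qg^{-1}\cdot y)=(hp,qh^{-1}).
\]
Distinct pairs $(p,q)$ give distinct corners, and $P^*,Q^*\leq e^D/|G|$. So $\cA$ contains at least $w(g,h)e^{-2D}|G|^2$ corners with difference $gh^{-1}$.

Fix $h$ with $\E_{g\sim\mu}w(g,h)\geq\epsilon$. Let $\nu$ be the law of $gh^{-1}$, which is $D$-smooth, and put $Z:=\{gh^{-1}:w(g,h)\geq\epsilon/2\}$. Since $w\leq1$, we have $\nu(Z)\geq\epsilon/2=\frac14(\alpha/10)^4$. The proposition follows with $C':=2D+\log(2/\epsilon)$.
\end{proof}

\section{Proof of Proposition \ref{prop.cover}}\label{sec.cover}

Like the argument in \cite[\S3]{san19}, ours rests on Neumann's observation \cite{neu} that a large commuting probability forces many elements to have small conjugacy classes. We also keep the colouring of the small classes used in \cite{san19}. The difference is that we do not pass to a subgroup: Ruzsa's covering argument deals with the remaining elements.

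\begin{proposition*}[Proposition \ref{prop.cover}]
A finite group $G$ with $c(G)\geq\epsilon>0$ can be covered by at most $18\epsilon^{-4}$ sets, none of which contains $x,y,xy,yx$ with $xy\neq yx$.
\end{proposition*}
\begin{proof}
Let $n(x)$ be the size of the conjugacy class of $x$, so that $n(x^{-1})=n(x)$, $n(xy)\leq n(x)n(y)$ and $c(G)=|G|^{-1}\sum_xn(x)^{-1}$. Put
\[
X:=\{x:n(x)\leq2/\epsilon\}\quad\text{and}\quad Y:=\{x:n(x)\leq16/\epsilon^4\}.
\]
Then $X=X^{-1}$ and $X^4\subset Y$. Also $\epsilon\leq|X|/|G|+\epsilon/2$, so $|X|\geq\epsilon|G|/2$.

Partition $Y$ into at most $16\epsilon^{-4}$ sets, each meeting every conjugacy class at most once. As $xy$ and $yx$ are conjugate, they can lie in the same one of these sets only if they are equal.

Next take a maximal family of disjoint translates $g_1X,\dots,g_mX$. Then $m\leq2/\epsilon$, and by maximality the sets $g_iX^2$ cover $G$. Hence the sets $g_iX^2\setminus Y$ cover $G\setminus Y$. If one of them contains $x$ and $xy$, then $y=x^{-1}(xy)\in X^4\subset Y$, so it does not contain $y$. Altogether we have used at most $16\epsilon^{-4}+2\epsilon^{-1}\leq18\epsilon^{-4}$ sets.
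\end{proof}

A polynomial is the best one can hope for here. Suppose that $G$ has no non-trivial representation of dimension less than $D$. It follows from \cite[Theorem 1]{aus15} that a set of density $\alpha$ in $G$ contains $x,y,xy,yx$ for at least $(\alpha^4-4D^{-1/8})|G|^2$ pairs. For $G=\mathrm{SL}_2(\mathbb F_p)$ with $p\geq5$ prime we may take $D=(p-1)/2$, while $c(G)=(p+4)/(p^3-p)$. Considering the largest set in a cover then gives $k(G)=\Omega(c(G)^{-1/64})$ for these groups.

\end{document}
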